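# Surface Curie temperature and spin polarization in local-moment systems beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the surface Curie temperature of a ferromagnetic semi-infinite crystal described by the *s-f* model with classical local moments. Neither mean-field theory nor the single-site approximation is used. Whenever the bulk susceptibility is finite, spin correlations decay exponentially along the surface, however strong the isotropic surface exchange may be. The magnetization and the electron-spin polarization of every layer then vanish with the applied field. Vacancies, steps and islands are allowed. Conversely, the susceptibility of a flat surface is infinite whenever the bulk one is. The surface and bulk Curie temperatures therefore coincide, and the surface transition found for this model in mean-field theory does not occur.

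## I. Introduction

A surface that stays magnetized above the bulk Curie temperature $T_C^b$ would be a source of polarized electrons on a paramagnetic crystal. Such behavior was reported for Gd(0001) and later disputed [1]. Mean-field theory allows two cases [2]. (i) For weak surface exchange, surface and bulk order together in an *ordinary transition*. (ii) For strong surface exchange, there is a *surface transition* at $T_C^s>T_C^b$. Saffarzadeh [3] combined this theory with the coherent potential approximation (CPA) for the *s-f* model with isotropic exchange. In case (ii) he obtained a finite electron-spin polarization for $T_C^b<T<T_C^s$.

For Ising spins the surface transition is rigorously established [4,5]. For isotropic Heisenberg spins it has long been expected to be absent, since a surface on a paramagnet should behave as a two-dimensional magnet [6]. Simulations nevertheless find a special surface coupling at $T_C^b$ [7], and in the Ising model such a point ends a line of surface transitions.

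The known theorems do not settle the question. The Mermin–Wagner theorem [8] excludes a magnetization in films of finite thickness. Exponential decay at all temperatures in a single layer was proved in 2026 by OpenAI [9], by Ding, Huang and Yang [10], and in a short form by Li [11]. These arguments need a finite exchange energy per unit area. A semi-infinite crystal does not have one, and it does order at low temperature.

The aim of this work is to prove that $T_C^s=T_C^b$ for all surface couplings and to derive the consequences for the conduction electrons. To our knowledge, this is the first proof that a Heisenberg surface has a finite correlation length at every temperature above $T_C^b$. We build on Li's scheme. The main new step shows that twisting a paramagnetic film, even about varying axes, costs a free energy per unit area that is bounded *independently of its thickness*.

Section II defines the model and collects the inequalities we need. Section III states and derives the results, and Section IV summarizes them. Appendix A treats the spin stiffness, and Appendix B proves the estimate for thick films.

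## II. Model and formalism

The sites $x$ form a simple cubic half-space with layers $n=1,2,\dots$. Each carries a classical $f$-spin $S\mathbf s_x$ with $|\mathbf s_x|=1$. The Hamiltonian is $H_s+H_f+H_{sf}$, where

$$H_s=t\sum_{\langle xy\rangle,\sigma}\big(|x,\sigma\rangle\langle y,\sigma|+{\rm h.c.}\big),\qquad H_{sf}=-IS\sum_x|x\rangle\langle x|\otimes\boldsymbol\sigma\cdot\mathbf s_x ,\tag{1}$$

$$-\frac{H_f}{k_BT}=\sum_{\langle xy\rangle}K_{xy}\,\mathbf s_x\cdot\mathbf s_y+h\sum_xs_x^z .\tag{2}$$

Each nearest-neighbor bond is counted once, $K_{xy}=J_{xy}S^2/k_BT$, and $h\ge0$. Bonds with both ends in the first $d$ layers have arbitrary couplings in $[0,\bar K]$. All others have the bulk value $K>0$, and we take $\bar K\ge\max(1,K)$. Zero couplings describe missing moments.

The *flat surface* of Ref. [3] has $d=2$, exchange $J_\parallel$ in layer 1, and exchange $J_\perp$ between layers 1 and 2. As in that work, the $f$-spins are distributed according to $H_f$, and the electron moves under $H=H_s+H_{sf}$.

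Below, $|x|$ is the maximum norm. Positive constants $C,c$ depend only on $K,\bar K,d$.

We fix the spins outside a finite set $\Lambda$ along the field. Let $m_x^\Lambda(h)$ be the magnetization and $G^\Lambda(x,y)$ the correlation of one transverse component. Infinite-volume averages refer to any limit as $\Lambda$ exhausts the crystal. By isotropy we may place the field along whichever spin axis $1,2,3$ is convenient.

**Monotonicity** [12,13]. Consider any finite graph with ferromagnetic couplings and fields $(\alpha_x,0,\beta_x)$, where $\alpha_x,\beta_x\ge0$. Write

$$\mathbf s_x=(\rho_x\cos\theta_x,\ \rho_x\sin\theta_x,\ \epsilon_xr_x),\qquad r_x=|s_x^3|,\quad\rho_x=\sqrt{1-r_x^2}.\tag{3}$$

Given $r$, the signs $\epsilon$ form an Ising ferromagnet with couplings $K_{xy}r_xr_y$. The angles form an independent planar ferromagnet with couplings $K_{xy}\rho_x\rho_y$. The density of $r$ is proportional to the product of the two partition functions.

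By the Griffiths–Ginibre inequalities [14], the logarithm of this product has nonnegative mixed derivatives in the variables $(r,\beta,-\alpha)$. The FKG theorem [15] then gives the following property.

> **(M)** Increasing functions of $r$ are positively correlated. Their averages increase with each $\beta_x$ and decrease with each $\alpha_x$.

Pinning a spin is the limit of an infinite field. Given $r$, averages of products of components $s^3$ are nonnegative and increasing in $r$. Those of components $s^1$ are nonnegative and decreasing.

Consequently $m^\Lambda$ decreases with $\Lambda$, while $G^\Lambda$ increases with $\Lambda$ and decreases with $h$. We define

$$m_x(h)=\lim_\Lambda m^\Lambda_x(h),\qquad g=\lim_\Lambda G^\Lambda\big|_{h=0},\qquad\chi_x=\liminf_{h\downarrow0}\frac{m_x(h)}h.\tag{4}$$

A superscript $b$ denotes the same quantities in the infinite homogeneous crystal. For a flat surface, $\chi_1$ is the susceptibility in layer 1. We define $T_C^b$ and $T_C^s$ as the suprema of the temperatures at which $\chi^b=\infty$ and $\chi_1=\infty$, respectively. A spontaneous magnetization makes the corresponding susceptibility infinite.

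Let $\Lambda_L(x)$ be the set of sites $y$ with $|y-x|<L$. Put $\mu(L)=\sup_xm_x^{\Lambda_L(x)}(0)$ and $\mu(0)=1$. Remove the fields along axis 1, and pin along axis 3 all spins outside one cube or outside two separate cubes. Then (M) gives

$$G^\Lambda(x,y)\le g(x,y)\le\mu(|x-y|),\qquad g(x,y)\le\mu(L)^2\ \text{ if }|x-y|\ge2L.\tag{5}$$

At $h=0$ the same pinning bounds the infinite-volume longitudinal correlation by $\mu(|x-y|)$.

**Ward identities** [16]. Let all fields $\alpha_u$, including those from boundary spins, point along axis 1. The spin integration is invariant under a rotation in the 1–3 plane of the spins in a set $\Lambda'\subset\Lambda$. Applying its generator to $s_x^3e^{-H_f/k_BT}$, with $x\in\Lambda'$, gives

$$m_x^\Lambda=\sum_{u\in\Lambda'}\alpha_uG^\Lambda(x,u)+\sum_{u\in\Lambda',\,v\in\Lambda\setminus\Lambda'}K_{uv}\big\langle s_x^3(s_u^3s_v^1-s_u^1s_v^3)\big\rangle .$$

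By (M), $0\le\langle s^3_xs^3_us^1_v\rangle\le G^\Lambda(x,u)m_v^\Lambda$. Taking first $\Lambda'=\Lambda$, and then any $\Lambda'$ on which $\alpha$ vanishes, we obtain

$$m_x^\Lambda=\sum_{u\in\Lambda}\alpha_uG^\Lambda(x,u),\tag{6}$$

$$m_x^\Lambda\le\sum_{u\in\Lambda',\,v\notin\Lambda'}K_{uv}\,G^\Lambda(x,u)\,m_v^\Lambda.\tag{7}$$

**Finite-size criterion.** Following Simon [17], set

$$\Gamma(L)=\sup_x\sum_{|u-x|=L,\ |v-x|=L+1}K_{uv}\,g(x,u).$$

Equation (7) gives $\mu(L'+L+1)\le\Gamma(L)\mu(L')$ for $L'\ge1$. Therefore

$$\Gamma(L)\le\tfrac12\text{ for some }L\quad\Longrightarrow\quad\mu(L')\le Ce^{-cL'}\ \text{ and }\ m_x(h)\le Ch.\tag{8}$$

The last bound follows from (5) and (6), because the boundary terms vanish as $\Lambda$ grows.

Equation (6) and monotonicity also give $m_x(h)\ge h\sum_yG^{\Lambda}(x,y)$ for every finite $\Lambda\ni x$. Letting $h\downarrow0$ and then enlarging $\Lambda$, we find

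$$\chi_x\ge\sum_yg(x,y).\tag{9}$$

All of this also holds in the infinite crystal. There $\chi^b<\infty$ implies $\Gamma^b(L)\to0$, and so

$$\chi^b<\infty\quad\Longrightarrow\quad\mu^b(L)\le Ce^{-cL}.\tag{10}$$

Finally, the local density of states (LDOS) at energy resolution $\delta>0$ and the polarization are

$$D_{x\sigma}(\omega)=-\frac1\pi{\rm Im}\big\langle\langle x,\sigma|(\omega+i\delta-H)^{-1}|x,\sigma\rangle\big\rangle_{th},\qquad P_x=\frac{D_{x\uparrow}-D_{x\downarrow}}{D_{x\uparrow}+D_{x\downarrow}}.\tag{11}$$

The thermal average retains the correlations between different $f$-spins, which the CPA omits.

## III. Results and discussion

We prove three statements.

**(i)** *If $\chi^b<\infty$, then for all $d$, all surface couplings and all sites,*

$$m_x(h)\le Ch,\qquad0\le\langle\mathbf s_x\cdot\mathbf s_y\rangle_{h=0}\le Ce^{-c|x-y|}.\tag{12}$$

**(ii)** *For a flat surface with $J_\parallel\ge0$ and $J_\perp>0$, the susceptibility $\chi_1$ is finite exactly when $\chi^b$ is. In particular, $T_C^s=T_C^b$.*

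**(iii)** *Let $W=6|t|$ and $c_\delta=\ln(1+\delta/2W)$. At every temperature and for every $I$,*

$$|D_{x\uparrow}(\omega)-D_{x\downarrow}(\omega)|\le\frac{8|I|S}{\pi\delta^2}\sum_ye^{-2c_\delta|x-y|}\,m_y(h).\tag{13}$$

*If $\chi^b<\infty$, then $P_x=O(h)$ at fixed $\omega$ and $\delta$, uniformly in $x$. In zero field the two spin bands coincide in every layer.*

**Derivation of (i).** Let $\ell$ be a large multiple of 8, and put $R=\ell^{10}$ and $h=0$. First take $x$ in a layer $n\le\ell/4$. Let $\Lambda$ consist of the sites in layers $n\le\ell$ within lateral distance $2R$ of $x$. Appendix B shows, using (10), that in this film with free boundaries

$$\langle s_x^3s_u^3\rangle_{\rm film}\le\ell^{-40}\quad\text{for $u$ at lateral distance $R$ from $x$}.\tag{14}$$

By (M), the same bound holds for $G^\Lambda(x,u)$.

Apply (7) with $\Lambda'$ the part of $\Lambda$ in layers $n\le\ell/2$ within lateral distance $R$. At most $CR\ell$ bonds leave $\Lambda'$ sideways, and (14) applies to them. At most $CR^2$ bonds leave it downward. For these, $\Lambda_{\ell/4}(v)$ lies in $\Lambda$ and touches only bulk bonds, so $m_v^\Lambda\le\mu^b(\ell/4)$. Thus

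$$m_x^\Lambda\le C\ell^{-29}+C\ell^{20}e^{-c\ell}.$$

For $x$ deeper than $\ell/4$, the cube $\Lambda_{\ell/8}(x)$ touches only bulk bonds, and (10) applies directly. Hence $\mu(2R+1)\le C\ell^{-29}$. By (5),

$$\Gamma(2R+1)\le CR^2\mu(2R+1)\le C\ell^{-9}.$$

This is below $1/2$ for large $\ell$. Equations (8) and (5), with the remark after (5), give (12).

**Derivation of (ii).** By (i), we need only treat $\chi^b=\infty$. Then (8) forces $\Gamma^b(2L)>1/2$ for all $L$. The second bound in (5) gives $\Gamma^b(2L)\le CL^2\mu^b(L)^2$, so $\mu^b(L)\ge c/L$.

Take $y$ in layer $L+2$. The cube $\Lambda_L(y)$ touches only bulk bonds, and its top face lies in layer 3. Equation (6) and cubic symmetry give

$$\mu^b(L)=6K\sum_{u\in\text{top face}}G^{\Lambda_L(y)}(y,u)\le6K\sum_{u\in\text{layer }3}g(y,u).$$

Let $x_1,x_2,x_3$ be a vertical column in layers 1, 2, 3. By lateral translation invariance, the last sum equals the sum of $g(x_3,\cdot)$ over layer $L+2$. Since $\sum_L1/L$ diverges, $\sum_yg(x_3,y)=\infty$.

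Griffiths' inequality at fixed $r$, followed by (M), gives $g(x_1,y)\ge g(x_1,x_3)\,g(x_3,y)$. Moreover $g(x_1,x_3)\ge G^{\{x_1,x_2,x_3\}}(x_1,x_3)>0$, because $J_\perp>0$. Equation (9) now gives $\chi_1=\infty$.

**Derivation of (iii).** Put $\mathcal G=(\omega+i\delta-H)^{-1}$. Conjugating $H$ by the diagonal weight $e^{\pm c_\delta|y-x|}$ changes it by an operator of norm at most $W(e^{c_\delta}-1)=\delta/2$. This is the Combes–Thomas argument [18]. For every spin configuration it bounds the $2\times2$ blocks by

$$\|\mathcal G_{xy}\|\le(2/\delta)\,e^{-c_\delta|x-y|}.\tag{15}$$

Take the field along axis 3 and let $\Delta(\mathbf s)=-\pi^{-1}{\rm Im\,tr}(\sigma^3\mathcal G_{xx})$. Its thermal average is $D_{x\uparrow}-D_{x\downarrow}$. Let $\bar{\mathbf s}$ be the configuration with all components $s^3$ reversed. Complex conjugation followed by $\sigma^1$ maps $H(\mathbf s)$ to $H(\bar{\mathbf s})$ and exchanges the electron spins. Therefore $\Delta(\bar{\mathbf s})=-\Delta(\mathbf s)$.

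Represent the signs in (3) by Fortuin–Kasteleyn (FK) clusters [19]. Let $\mathcal C$ contain the exterior of $\Lambda$ and all sites connected to it or to the ghost site that represents the field. Then $m^\Lambda_y=\langle r_y1_{y\in\mathcal C}\rangle$.

Reversing $s^3$ outside $\mathcal C$ produces a configuration $\mathbf s'$ with the same law as $\mathbf s$. Hence $2\langle\Delta\rangle=\langle\Delta(\mathbf s')-\Delta(\bar{\mathbf s})\rangle$. The configurations $\mathbf s'$ and $\bar{\mathbf s}$ differ only on $\mathcal C$, by $2r_y$. The resolvent identity and (15) give

$$|\Delta(\mathbf s')-\Delta(\bar{\mathbf s})|\le\frac{16|I|S}{\pi\delta^2}\sum_{y\in\mathcal C}r_y\,e^{-2c_\delta|x-y|}.$$

Averaging and enlarging $\Lambda$ proves (13). Since $\|H\|\le W+|I|S$, each LDOS is at least $(\delta/\pi)/[(|\omega|+W+|I|S)^2+\delta^2]$. The claims about $P_x$ follow from (12).

**What remains of the enhancement.** Strong surface exchange does make the susceptibility very large. This follows from a standard infrared argument. Take a flat surface with $\chi^b<\infty$.

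Property (M), with the field along the bisector of axes 1 and 3, bounds the longitudinal correlation by $G^\Lambda(x,y)+m_x^\Lambda m_y^\Lambda$. The correlation $\langle s^3_xs^3_y\rangle$ of a large laterally periodic sample lies between $G^\Lambda$ and this bound. By (i) it converges to $g$, and so $g(x,x)=1/3$.

The infrared bound [20], for reflection planes normal to the surface, bounds the Fourier transform of $g$ in layer 1 by $[K_\parallel(4-2\cos q_1-2\cos q_2)]^{-1}$. Combining this with (9),

$$\frac13\le\int_{[-\pi,\pi]^2}\frac{d^2q}{4\pi^2}\min\Big(\chi_1,\frac{\pi^2}{4K_\parallel q^2}\Big)\le\frac{\pi}{16K_\parallel}\big[1+\ln_+(8K_\parallel\chi_1)\big].$$

For $K_\parallel>3\pi/16$ we conclude that

$$\frac{1}{8K_\parallel}\exp\Big(\frac{16K_\parallel}{3\pi}-1\Big)\le\chi_1<\infty.\tag{16}$$

**Comparison and scope.** The results cover the couplings $J_\parallel=1.5J$ and $J_\perp=1.15J$, for which Ref. [3] finds split spin bands at $1.1\,T_C^b$. For classical moments the exact splitting there is zero. Ref. [3] lets the values of the isotropic couplings stand in for magnetic anisotropy. Statement (i) shows that no choice of these values produces a surface transition. Spontaneous polarization above $T_C^b$ needs an ingredient outside Eq. (2), such as an explicit easy axis.

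The three spin components matter. For planar spins and large $J_\parallel$, Ginibre's inequality and the Fröhlich–Spencer theorem [21] give a power-law lower bound on surface correlations, so (12) fails.

We have defined Curie temperatures through susceptibilities, and we do not prove that spontaneous magnetization begins at the same temperature. We do not treat quantum spins, or the logarithmic correlations predicted exactly at $T_C^b$ [6]. The constants in (12) are not optimized.

## IV. Conclusions

For the semi-infinite *s-f* model with classical moments and isotropic exchange, the surface and bulk Curie temperatures are equal for all surface couplings. Above that temperature, spin correlations decay exponentially and the exact LDOS is unpolarized in every layer, also at defective surfaces. Strong surface exchange raises the surface susceptibility at least exponentially, but leaves it finite. The polarized phase predicted between $T_C^b$ and $T_C^s$ is therefore a product of the mean-field treatment of the local moments.

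## Appendix A: Spin stiffness

The comparison of currents below is due to Li [11], who adapted an argument of Tokushige [22]. We include the proof and add the bound (A3).

Consider planar spins on a finite graph with couplings $a_e\ge0$ and with angles $\psi$ fixed on a set $B$. Let $p(\psi)>0$ be the partition function divided by its value at $\psi=0$. Fourier expansion gives

$$p(\psi)=E\,e^{ij(\psi)},\qquad j(\psi)=\sum_ej_e\nabla_e\psi.\tag{A1}$$

Here the $j_e$ are independent differences of two Poisson variables of mean $a_e/2$, conditioned to have zero divergence outside $B$. The law of $j$ is symmetric. For a real function $f$ on the sites, put $X=j(f)$ and $k=EX^2$.

Let tildes denote an independent system with $\tilde B\supset B$ and $\tilde a\ge a$. We claim that $U=\tilde j+j$ and $V=\tilde j-j$ are independent and identically distributed, given suitable data $\mathcal F$.

Before conditioning, write $\tilde j=j'+j''$ with parameters $a$ and $\tilde a-a$. On each bond, the pair $(j'+j,\,j'-j)$ has characteristic function $\exp[2a_e(\cos u\cos v-1)]$. It therefore consists of two independent sums of fair signs with a common Poisson number of terms.

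The divergence conditions require ${\rm div}\,U={\rm div}\,V$ outside $B$, with both zero outside $\tilde B$. Let $\mathcal F$ consist of $j''$, the Poisson numbers and this common divergence. The conditions then act separately and identically on $U$ and $V$, which proves the claim.

Now $\tilde k-k=E[U(f)V(f)]=E\big[E(U(f)|\mathcal F)^2\big]$. Likewise $\cosh\lambda\tilde X-\cosh\lambda X=2\sinh\frac{\lambda U(f)}2\sinh\frac{\lambda V(f)}2$. Hence

$$k\le\tilde k,\qquad E\cosh\lambda X\le E\cosh\lambda\tilde X.\tag{A2}$$

Next take the two systems identical, and put $\phi(\psi)=E(e^{iU(\psi)/2}|\mathcal F)$. Then $E|\phi(\psi)|^2=p(\psi)$ and $p(\psi)p(\psi')=E[\phi(\psi+\psi')\phi(\psi-\psi')]$. The Schwarz inequality gives

$$p(\psi)^2p(\psi')^2\le p(\psi+\psi')\,p(\psi-\psi'),$$

the rotor analogue of an inequality for lattice Gaussians [23]. Setting $\psi'=\tau f$ and letting $\tau\to0$, we obtain, for *every* boundary condition $\psi$,

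$$-\partial_\tau^2\ln p(\psi+\tau f)\le k.\tag{A3}$$

In particular $p(\tau f)\ge e^{-k\tau^2/2}$.

Return to two different systems. At the argument $\tau f$,

$$|p\,\partial_\tau\tilde p-\tilde p\,\partial_\tau p|=\big|E[V(f)e^{i\tau U(f)}]\big|\le E\big|E(V(f)|\mathcal F)\big|\le(\tilde k-k)^{1/2}.$$

Dividing by $\tilde p^2\ge e^{-\tilde k\tau^2}$, integrating, and using $\tilde p\le1$ gives

$$|p(\tau f)-\tilde p(\tau f)|\le\tau e^{\tilde k\tau^2}(\tilde k-k)^{1/2}\qquad(\tau\ge0).\tag{A4}$$

For Heisenberg spins, fix $\mathbf s_x=(\cos\tau f_x,\sin\tau f_x,0)$ on $B$. Let $\Pi_B(\tau)$ be the partition function divided by its value at $\tau=0$. Sample $r$ at $\tau=0$, and then the current with $a_{xy}=K_{xy}\rho_x\rho_y$. By (3),

$$\Pi_B(\tau)=E\cos\tau X_B,\qquad\Upsilon_B(f):=-\Pi_B''(0)=EX_B^2=E\,k_B(r).\tag{A5}$$

We call $\Upsilon_B$ the stiffness. By (A2), $k_B(r)$ decreases with $r$. For $B\subset\tilde B$, (M) allows a coupling with $\tilde r\le r$, and therefore $\tilde a\ge a$. Thus $\Upsilon_B$, $E\cosh\lambda X_B$ and $Ee^{\lambda k_B}$ (for $\lambda\ge0$) all increase with $B$. Averaging (A4) gives

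$$|\Pi_B(\tau)-\Pi_{\tilde B}(\tau)|\le\tau\big(Ee^{2\tau^2k_{\tilde B}}\big)^{1/2}(\Upsilon_{\tilde B}-\Upsilon_B)^{1/2}.\tag{A6}$$

## Appendix B: Correlations in a thick film

We assume $\chi^b<\infty$ and prove (14). The bare exchange per unit area is of order $\ell$. Steps 1 and 2 replace it by a constant. Steps 3 and 4 then follow Ref. [11], with all parameters independent of $\ell$.

A *cell* of side $N$, where $N$ is a multiple of $\ell$, is the set of sites $[0,N]^2\times[1,\ell]$. Its *wall* consists of the sites over the boundary of the square. Its *frame* $\Sigma$ consists of layers $1,\dots,d$, layer $\ell$, and all sites with a lateral coordinate divisible by $\ell$. Bonds within $\Sigma$ may have any couplings in $[0,\bar K]$, and all other bonds have coupling $K$.

When a cell is divided into smaller cells, each shared bond is assigned to one of them and has coupling zero in the others. Cells of side $\ell$ are called *blocks* and are labeled by $\nu$. Given the frame spins, the blocks are independent.

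### 1. The stiffness is bounded uniformly in the thickness

Pin the frame of one block, and let $|\nabla_ef|\le\gamma$ on all bonds. The $O(d\ell^2)$ bonds within the frame contribute at most $C\ell^2\gamma^2$ to the stiffness.

The remaining sites form a box $Q$ touched only by bulk bonds. Let $(u,x)$ and $(v,y)$ run over its boundary bonds, with $x,y\in Q$. Differentiating twice and using (6), the contribution of $Q$ is

$$K\sum_{(u,x)}f_u^2m_x^Q-K^2\!\!\sum_{(u,x),(v,y)}\!\!f_uf_vG^Q(x,y)=\frac{K^2}2\!\!\sum_{(u,x),(v,y)}\!\!(f_u-f_v)^2G^Q(x,y).$$

By (5) and (10), $G^Q(x,y)\le Ce^{-c|x-y|}$. Also $|f_u-f_v|\le\gamma(3|x-y|+2)$, and there are at most $6\ell^2$ boundary bonds. The block stiffness therefore obeys

$$\Upsilon_\nu(f)\le\kappa\,\ell^2\gamma^2,\tag{B1}$$

with $\kappa$ independent of $\ell$.

From now on let $N\ge\ell^8$ and $|\nabla f|\le1/N$. We claim that for $B\subset\Sigma$, fixed $\lambda\ge0$ and large $\ell$,

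$$\Upsilon_B(f)\le\kappa,\qquad Ee^{\lambda k_B}\le e^{2\lambda\kappa},\qquad EX_B^4\le\kappa_4:=24e^{1+\kappa/2}.\tag{B2}$$

Since $X^4\le24\cosh X$, it suffices by Appendix A to bound $\Upsilon$, $Ee^{\lambda k}$ and $E\cosh X$ for $B=\Sigma$. Then $k$ and $X$ are sums of $(N/\ell)^2$ independent block terms. The first bound follows from (B1).

Put $\eta=12\bar K\ell^3/N^2$. Comparison with a block whose sites are all pinned gives

$$k_\nu\le\sum_eK_e(\nabla_ef)^2\le\eta,\qquad E\cosh\frac{X_\nu}{\sqrt\eta}\le\exp\sum_eK_e\Big(\cosh\frac{\nabla_ef}{\sqrt\eta}-1\Big)\le e.$$

Once $\lambda\eta\le1$ we have $e^{\lambda k_\nu}\le1+2\lambda k_\nu$, which gives the second bound.

For the third, use $\cosh y\le1+y^2/2+\eta^2\cosh(y/\sqrt\eta)$, valid for $\eta\le1$. The $X_\nu$ are independent and symmetric, so

$$E\cosh X_\Sigma=\prod_\nu E\cosh X_\nu\le\exp(\kappa/2+e\eta^2N^2/\ell^2)\le e^{1+\kappa/2}.$$

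### 2. A large twist has a linear cost

Let $B$ be the wall. We claim that there is a constant $\kappa'$, independent of $\ell$ and $A$, such that for every $A\ge1$ and $\ell\ge\ell_0(A)$,

$$\Pi_B(A)\ge e^{-\kappa'A}.\tag{B3}$$

We use Li's half-turns, but apply them only to the frame, after integrating out all other spins. Put $\gamma=A/N$ and

$$\mathbf v_x=(\cos Af_x,\sin Af_x,0),\qquad\zeta_x=\big(1-\gamma\,{\rm dist}(x,B)\big)_+ .$$

Let $O_x$ be the rotation by $\pi$ about $\mathbf e_3+\zeta_x\mathbf v_x$. Then $O_x\mathbf e_3=\mathbf v_x$ on $B$, and $\|O_x-O_y\|\le C\gamma$ for neighbors. For large $\ell$, $O_x$ is nonconstant on at most $8N^2/(A\ell^2)$ blocks.

Let $F_\nu(\mathbf s)$ be minus the logarithm of the weight of block $\nu$, integrated over its interior $Q$. It is an $O(3)$-invariant function of the frame spins. Write $\langle\cdot\rangle_0$ for the average with $B$ pinned along $\mathbf e_3$. The substitution $\mathbf s_x\to O_x\mathbf s_x$ on the frame and Jensen's inequality give

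$$-\ln\Pi_B(A)\le\sum_\nu\langle F_\nu(O\mathbf s)-F_\nu(\mathbf s)\rangle_0.\tag{B4}$$

Blocks on which $O_x$ is constant contribute zero. In any other block, choose a site $o$ and write $O_o^{-1}O_x=e^{\xi_x}$ with $\xi_x=\sum_i\xi^i_xL_i$, where the $L_i$ generate rotations about the three axes. Since $\ell\gamma$ is small, $|\xi_x|\le C\ell\gamma$ and $|\nabla\xi^i|\le C\gamma$. Invariance gives $F_\nu(O\mathbf s)=F_\nu(e^\xi\mathbf s)$.

Expand the average in $\xi$. The reflections $s^1\to-s^1$ and $s^2\to-s^2$ preserve both $F_\nu$ and $\langle\cdot\rangle_0$. They act on $(\xi^1,\xi^2,\xi^3)$ with signs $(+,-,-)$ and $(-,+,-)$. Hence the linear terms vanish, and so do the quadratic terms that mix different axes.

Only $O(\ell^2)$ bonds of the block touch the frame. The $n$th derivative of the block energy along $e^{\tau\xi}$ is therefore at most $C(\ell^3\gamma)^n$ for $n\le3$. The third derivative of $F_\nu$ is a sum of cumulants of these derivatives, of total order three. Thus

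$$\langle F_\nu(e^\xi\mathbf s)-F_\nu(\mathbf s)\rangle_0\le\frac12\sum_{i=1}^3\partial_\tau^2\big\langle F_\nu(e^{\tau\xi^iL_i}\mathbf s)\big\rangle_0\Big|_{\tau=0}+C(\ell^3\gamma)^3.\tag{B5}$$

Each remaining term involves rotations about a single axis $i$. Condition on the components $s^i$ in $Q$. Then $e^{-F_\nu}$ is a positive mixture, with weights independent of $\tau$, of planar partition functions $Z(\tau)$. Their frame angles are $\theta+\tau\xi^i$. With averages taken at fixed frame spins, (A3) gives

$$\partial_\tau^2F_\nu=E\big[-(\ln Z)''\big]-{\rm Var}\big[(\ln Z)'\big]\le E\,k_\nu(r).$$

Here $r_x=|s_x^i|$, and $k_\nu$ refers to the function $\xi^i$ with the frame of the block pinned.

Now average with $\langle\cdot\rangle_0$. If $i=1$ or $2$, pin all of $\Sigma$ along $\mathbf e_3$. If $i=3$, release $B$ and pin $\Sigma$ along $\mathbf e_1$. By (M), each operation lowers $r$ stochastically and so raises the average of $k_\nu(r)$. The resulting average is $\Upsilon_\nu(\xi^i)$, which is at most $C\ell^2\gamma^2$ by (B1).

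Substituting in (B4), we find

$$-\ln\Pi_B(A)\le\frac{8N^2}{A\ell^2}\big(C\ell^2\gamma^2+C\ell^9\gamma^3\big)\le CA+CA^2\ell^7/N.$$

Since $N\ge\ell^8$, this proves (B3).

### 3. The stiffness becomes small

Let $\bar\Upsilon_N$ be the maximum wall stiffness of a cell of side $N$, over all allowed couplings and all $f$ with $|\nabla f|\le1/N$. The maximum exists by compactness, since constants added to $f$ do not matter.

Divide a cell of side $MN$ into $M^2$ cells, and let $\tilde B$ be the union of their walls. The function $Mf$ is allowed in each small cell. Hence $\Upsilon_B(f)\le\Upsilon_{\tilde B}(f)\le\bar\Upsilon_N$, and

$$\bar\Upsilon_{MN}\le\bar\Upsilon_N\le\kappa.\tag{B6}$$

Fix $\varepsilon>0$. Choose $A\ge1$, and then integers $M\ge2$ and $n_0$, such that

$$e^{1-\varepsilon A^2/2}<\tfrac12e^{-\kappa'A},\qquad M^2\ge\kappa_4A^4,\qquad Ae^{2\kappa A^2}\sqrt{\kappa/n_0}<\tfrac12e^{-\kappa'A}.$$

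These choices do not depend on $\ell$. By (B6), some $N=M^n\ell^8$ with $0\le n<n_0$ satisfies $\bar\Upsilon_N-\bar\Upsilon_{MN}\le\kappa/n_0$.

Suppose that $\bar\Upsilon_{MN}>\varepsilon$, and take a maximizing cell and function. Then $\Upsilon_{\tilde B}>\varepsilon$ and $\Upsilon_{\tilde B}-\Upsilon_B\le\kappa/n_0$. The quantity $\Pi_{\tilde B}$ is a product of positive factors over the small cells. Using $\cos y\le1-y^2/2+y^4/24$ and (B2) in each factor,

$$\Pi_{\tilde B}(A)\le\exp\Big(-\frac{A^2\Upsilon_{\tilde B}}2+\frac{\kappa_4A^4}{24M^2}\Big)\le e^{1-\varepsilon A^2/2}.$$

By (A6) and (B2),

$$\Pi_B(A)\le e^{1-\varepsilon A^2/2}+Ae^{2\kappa A^2}\sqrt{\kappa/n_0}<e^{-\kappa'A}.$$

This contradicts (B3). Therefore, for all large $\ell$,

$$\bar\Upsilon_N\le\varepsilon\quad\text{for every multiple $N$ of }N_0=M^{n_0}\ell^8.\tag{B7}$$

### 4. From stiffness to correlations

Eight cells of side $N$ surround a central square and form an annulus. Pin its inner and outer walls along $\mathbf e_3$. In the FK representation, the probability that a cluster joins them is $1-Z^{-+}/Z^{++}$, where $Z^{-+}$ has the inner wall reversed.

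Let $f$ fall linearly with lateral distance, from 1 on the inner wall to 0 on the outer wall. By isotropy, (A5) and subdivision into the eight cells, the crossing probability is

$$1-\Pi_B(\pi)\le\frac{\pi^2}2\Upsilon_B(f)\le40\,\bar\Upsilon_N.\tag{B8}$$

Take $\varepsilon=3^{-40}/40$ and $n_1=\lceil\log_3\ell\rceil$. Surround $x$ by $n_1$ nested annuli with $N=N_0,3N_0,\dots,3^{n_1-1}N_0$. The outermost square has side at most $3\ell N_0$, which is below $R=\ell^{10}$ for large $\ell$.

In the free film, $\langle s^3_xs^3_u\rangle$ is at most the probability that a cluster joins $x$ to $u$. For $u$ at lateral distance $R$, such a cluster crosses every annulus. Given $r$, the FK probability of crossing them all increases with $r$ and under wiring of sites [19]. By (M), it therefore increases when all annulus walls are pinned along $\mathbf e_3$.

The annuli are then independent. Equations (B7) and (B8) give

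$$\langle s_x^3s_u^3\rangle_{\rm film}\le3^{-40n_1}\le\ell^{-40},$$

which is Eq. (14).
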